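\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Hc{\mathrm{H}}
\newcommand\IH{\mathrm{IH}}
\newcommand\ft{\mathfrak t}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cV{\mathcal V}
\newcommand\hT{{\widehat T}}
\newcommand\hX{{\widehat X}}
\newcommand\tM{{\widetilde M}}
\newcommand\tS{{\widetilde\Sigma}}
\newcommand\bp{{\bar p}}
\DeclareMathOperator{\codim}{codim}
\newenvironment{statement}[1]
{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\begin{document}

\title{Intersection Cohomology of T-Dual Spacetimes with Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize T-duality for torus actions with fixed points as an isomorphism
in the twisted intersection cohomology of the singular dual spacetime.
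The torus may have any rank, both spacetimes may be singular, and every
Goresky--MacPherson perversity is allowed.
For a circle, one takes the usual intersection forms, invariant under the
dual circle, and replaces $d$ by the differential twisted by the singular
dual flux. This answers a question of Mathai and Wu.
The isomorphism preserves Poincar\'e pairings, and it fails for untwisted
intersection cohomology.
We also compute the non-invariant modes, and compare with the
square-integrable harmonic forms of the Buscher metric.
\end{abstract}

\maketitle

A duality between two string theories has to match their conserved charges.
For T-duality of type II theories, the Ramond-Ramond charges lie in
cohomology or K-theory twisted by the H-flux, so the duality predicts
isomorphisms between the twisted groups of two different spacetimes.

The local form of T-duality is given by the Buscher rules \cite{Bus}.
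The predicted isomorphisms were established for free circle actions in
\cite{BEM}, for free torus actions in \cite{BHM,MR}, and for circle actions
with finite stabilizers in \cite{BS}.
Mathai and Wu \cite{MW} treated an arbitrary circle action on a manifold $X$.
Their dual is the quotient $Y$ of an equivariant circle bundle $\hX\to X$,
and it is singular over the fixed points.
They identified $\Hc^\bullet(X,H)$ with the twisted equivariant cohomology of
$\hX$, and asked whether the intersection cohomology \cite{GM} of $Y$, or a
twisted variant of it, could be used instead.
Linshaw and Mathai \cite{LM} allowed both spacetimes to be singular circle
quotients, and proposed tori as a further problem.
Dove and Schick \cite{DS} proved T-duality for equivariant circle bundles in
uncompleted equivariant K-theory.
In these three papers the charges are defined on a space of higher dimension
than the singular spacetime.
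Cavalcanti and Witte \cite{CW} take another route for standard torus actions,
with smooth duals and Lie algebroid cohomology.
As far as we know, the question about intersection cohomology has remained
open.

In this paper we answer it, for tori of any rank and with singularities on
both sides.
Ordinary intersection cohomology cannot work when $\chi(X)\ne0$
(Proposition~2).
The dual flux, however, is singular: it has residues along the strata of $Y$.
We define intersection cohomology twisted by such a flux, and prove that it
is invariant under T-duality and satisfies Poincar\'e duality (Theorem~1).
The main step identifies it with twisted equivariant cohomology (Theorem~2).
For a circle, the classical allowability condition on forms can be used
unchanged, except on the boundary of $Y$ (Theorem~3).
The T-duality isomorphism concerns forms invariant under the dual torus.
The other Fourier modes localize on fixed point sets (Theorem~4), and in the
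Appendix we represent the classes by normalizable fields on $Y$.
An untwisted precedent is the Gysin sequence of Hector and Saralegi
\cite{HS}, which relates the cohomology of a circle manifold to the
intersection cohomology of its orbit space.
Our coefficients are real or complex, and we make no claim about K-theory.

Let $T=\ft/\Lambda$ be a torus of rank $n$, acting with finite kernel on a
connected manifold $M$.
We write $V_v$, $\iota_v$ and $L_v$ for the vector field, contraction and
Lie derivative defined by $v\in\ft$.
A subscript $a$ refers to a basis $v_1,\dots,v_n$, repeated upper and lower
indices are summed, and $\{\ ,\ \}$ is the anticommutator.
An {\em equivariant flux} $(H,\xi)$ consists of an invariant $3$-form $H$ and
invariant $1$-forms $\xi_v$, linear in $v$, such that
$$ dH=0,\qquad d\xi_v=\iota_vH,\qquad \iota_v\xi_w+\iota_w\xi_v=0. $$
These equations say that $H+\phi^a\xi_a$ is closed in the Cartan model.
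The operators $d_H=d+H\wedge$ and $c_v=\xi_v\wedge-\,\iota_v$ satisfy
\begin{equation}\label{cl}
\{c_v,c_w\}=0,\qquad\{d_H,c_v\}=-L_v.
\end{equation}
As in \cite{MW}, the twisted equivariant cohomology
$\Hc_T^\bullet(M,H,\xi)$ is the $\ZZ_2$-graded cohomology of
$\Omega(M)^T[\phi^1,\dots,\phi^n]$ with differential $d_H+\phi^ac_a$.
We call the flux {\em nondegenerate} if $V_v$ and $\xi_v$ have no common zero
for $v\ne0$.

A {\em correspondence} is a connected manifold $M$ with commuting actions of
two tori $T$ and $\hT$ of rank $n$, each with finite kernel, and with
equivariant fluxes $(H,\xi)$ for $T$ and $(H,\hat\xi)$ for $\hT$.
All the forms are to be invariant under both tori, and in suitable bases
\begin{equation}\label{pair}
\iota_a\hat\xi^b+\hat\iota^{\,b}\xi_a=\delta_a^b,\qquad\text{that is,}\qquad
\{c_a,\hat c^{\,b}\}=-\delta_a^b.
\end{equation}
Both fluxes are then nondegenerate.
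The two T-dual spacetimes are $X=M/\hT$ and $Y=M/T$.
For $n=1$ this is the setting of \cite{LM}, written in the Cartan model.
A smooth spacetime gives a correspondence in the following way.

\begin{statement}{Proposition 1 (Dual torus bundles)}
Let $T$ act with finite kernel on a connected manifold $X$, and let $H$ be an
invariant closed $3$-form with integral periods.
Put $\hT=\ft^*/\Lambda^*$.
There is a $T$-equivariant principal $\hT$-bundle $\hX\to X$, with an
invariant connection $\xi$ such that $(H,\xi)$ is an equivariant flux on
$\hX$, if and only if all the $1$-forms $\iota_v\iota_wH$ are exact.
In that case $M=\hX$ is a correspondence, with $\hat\xi=0$.
\end{statement}

For a circle the condition is empty, and $\hX$ is the bundle used in
\cite{MW}.
For free actions it is the familiar condition for a classical dual
\cite{MR,Hull}.
We include a proof in order to cover fixed points.

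\begin{proof}
Necessity follows from $d(\iota_v\xi_w)=-\iota_v\iota_wH$.
Conversely, choose a differential character $h$ with curvature $H$ \cite{CS}.
For $v\in\Lambda$ and a $1$-cycle $\gamma$, let $h_v(\gamma)\in\RR/\ZZ$ be
the value of $h$ on the $2$-cycle swept out by $\gamma$ under the circle
generated by $v$.
With the appropriate orientation, $h_v$ is the holonomy of a circle bundle
with curvature $\iota_vH$.
It is additive in $v$, because $h_{v+w}-h_v-h_w$ takes the value
$\pm\frac12\int_\gamma\iota_v\iota_wH=0$ on $\gamma$.
We obtain $\hX$ and $\xi$ with $d\xi_v=\iota_vH$.

Take a basis of $\Lambda$ and functions $\beta_{ab}$ with
$d\beta_{ab}=-\iota_a\iota_bH$.
They are invariant, since $V_c\beta_{ab}$ is constant and has mean zero on
orbits.
Lift $V_a$ to $\hX$ so that $\iota_a\xi_b=\beta_{ab}$.
The lifts preserve $\xi$ and commute.
Their time-one flows are gauge transformations preserving $\xi$, hence are
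constant, and they become trivial after adding constants to $\beta_{ab}$.
Thus $T$ acts on $\hX$.
The function $\iota_v\xi_v$ is constant.
For $v\in\Lambda$ it is congruent modulo $\ZZ$ to $\pm h_v(\gamma)$, where
$\gamma$ is an orbit of $v$.
This value is zero, as the swept cycle factors through a circle.
So $\iota_v\xi_v=m_{ab}v^av^b$ for an integer matrix $m$, and replacing
$\beta$ by $\beta-m$ makes $\beta$ skew.
\end{proof}

We next construct the flux on $Y=M/T$ and its intersection cohomology,
starting from a nondegenerate equivariant flux.
Stratify $M$ by the components $Z$ of the sets on which the isotropy algebra
is constant, and write $\ft_Z$ for this algebra.
The singular strata are those with $\ft_Z\ne0$, and they have even
codimension.
Blowing them up in polar coordinates, those with the largest $\ft_Z$ first,
gives a manifold with corners $\tM\to M$ on which $T$ acts locally freely;
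see \cite{SW}.

We use the following local description.
A point of a singular stratum $Z$ has a neighbourhood $U\times N$, where $U$
is a ball in $Z$ and $N$ is a ball in the normal representation of the torus
$\exp\ft_Z$.
Its preimage in $\tM$ is $U\times[0,1)\times\tS$, where $\tS$ is the blow-up
of the unit sphere $\Sigma$ of that representation.
The preimage $\partial_Z$ of $Z$ is therefore a bundle over $Z$ with fibre
$\tS$.
Vectors tangent to these fibres are called {\em vertical}.
A form has {\em vertical degree at most $p$} along $Z$ if its pullback to
$\partial_Z$ is killed by any $p+1$ contractions with vertical vectors.
By forms on $Y$ we mean basic forms on $\tM$.

Choose a connection $A=A^av_a$ on $\tM$ such that
\begin{equation}\label{adapted}
A(u)\in\ft_Z\quad\text{for every vertical vector $u$ of $\partial_Z$.}
\end{equation}
Such connections exist, by induction on $\dim M$.
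On a tube $T\times_K\cV$ around an orbit, take one on $\tS$, average it over
the stabilizer $K$, and add the Maurer--Cartan form of $T$.
Then patch by an invariant partition of unity.
For a correspondence we also average $A$ over $\hT$.
Put
$$ B=A^a\wedge\xi_a+\tfrac12(\iota_a\xi_b)\,A^a\wedge A^b,\qquad H_Y=H+dB. $$
Then $\iota_vB=\xi_v$.
Hence $H_Y$ is a closed form on $Y$, and
\begin{equation}\label{eB}
d_H\,e^B=e^B\,d_{H_Y},\qquad c_v\,e^B=-e^B\iota_v.
\end{equation}
For a circle bundle $\hX$ we get $H_Y=H-A\wedge\iota_VH+dA\wedge\xi$, which
on the regular part of $Y$ is the dual flux of \cite{BEM}.

For $v\in\ft_Z$, the pullback of $\xi_v$ to $Z$ is closed and basic.
If $v\ne0$ it vanishes nowhere: $\xi_v$ is nonzero along $Z$ by
nondegeneracy, and it kills the normal representation by invariance.
We call these $1$-forms the {\em residues} of the flux along $Z$.
If $v_1,\dots,v_k$ span $\ft_Z$, then on $\partial_Z$ we have, by
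\eqref{adapted},
$$ H_Y=\sum_{j\le k}dA^j\wedge\xi_j+(\text{terms of vertical degree at most }1). $$
If no stratum has codimension two, the residues can be read off from $H_Y$.
Indeed $\tS$ is then simply connected, so no nonzero combination of
$A^1,\dots,A^k$ is closed on it.
The residues at a point of $Z$ are therefore the span of the double vertical
contractions of $H_Y$ over that point.

A {\em perversity} $\bp$ assigns to each singular stratum an integer with
$$ 0\le\bp(Z)\le\codim Z-2. $$
Since $\codim(Z/T)=\codim Z-\dim\ft_Z$, this includes all the
Goresky--MacPherson perversities of $Y$.
We call a form on $Y$ {\em allowable} if its pullback to each $\partial_Z$ is
killed by every product of $\bp(Z)+1$ operators, each of which is either a
vertical contraction or exterior multiplication by a residue.
The {\em twisted intersection cohomology} $\IH^\bullet_\bp(Y,H_Y)$ is the
cohomology of
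$$ I\Omega_\bp(Y,H_Y)=\{\eta:\ \eta\text{ and }d_{H_Y}\eta\text{ are allowable}\} $$
with differential $d_{H_Y}$.
With no flux and no residues, this is the de Rham model of ordinary
intersection cohomology \cite{BHS,SW}.

For a correspondence, the same construction for $\hT$ gives $\widehat B$,
$H_X$ and $\IH^\bullet_{\bar q}(X,H_X)$.
A superscript $T$ or $\hT$ on a cohomology group means the cohomology of the
invariant subcomplex.
Let $\sigma$ be the anti-automorphism that reverses products of $1$-forms.
Our main result is the following.

\begin{statement}{Theorem 1 (T-duality in intersection cohomology)}
For every correspondence, and all perversities $\bar q$ for $\hT$ and $\bp$
for $T$, there are isomorphisms
$$ \IH^\bullet_{\bar q}(X,H_X)^T\cong\Hc^\bullet_{\hT}(M,H,\hat\xi)^T
\cong\Hc^{\bullet+n}_T(M,H,\xi)^{\hT}\cong\IH^{\bullet+n}_\bp(Y,H_Y)^{\hT}. $$
In particular, for a smooth spacetime $X$ as in Proposition~1,
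$$ \Hc^\bullet(X,H)\cong\IH_\bp^{\bullet+n}(\hX/T,H_Y)^{\hT}. $$
If $M$ is closed and oriented, the groups are finite dimensional.
If moreover $\bp(Z)+\bp'(Z)\le\codim Z-2$ for all $Z$, then
$\int_Y\sigma(\eta)\wedge\eta'$ is a nondegenerate pairing of
$\IH_\bp(Y,H_Y)^{\hT}$ with $\IH_{\bp'}(Y,H_Y)^{\hT}$.
T-duality identifies it, up to a nonzero constant, with the corresponding
pairing on $X$.
\end{statement}

For $n=1$ the middle isomorphism is that of \cite{MW,LM}.
The outer ones come from a statement about a single action.
Let
$$ \cB=\{\omega\in\Omega(M)^T:\ c_v\omega=0\text{ for all }v\}. $$
By \eqref{cl}, this is a complex under $d_H$.

\begin{statement}{Theorem 2 (Equivariant and intersection cohomology)}
For a nondegenerate equivariant flux and any perversity, the inclusion of
$\cB$ in the Cartan complex and multiplication by $e^{-B}$ induce isomorphisms
$$ \Hc_T^\bullet(M,H,\xi)\cong\Hc^\bullet(\cB,d_H)\cong\IH^\bullet_\bp(Y,H_Y). $$
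\end{statement}

In particular the last group depends neither on $\bp$ nor on $A$.
For free actions, this is the reduction of twisted forms familiar from
generalized geometry \cite{Lin,CHU,SV}, and the first isomorphism is proved
by Cartan's classical argument.
The second needs two lemmas.

Let $W_\bp$ be the space of all forms on $\tM$ of vertical degree at most
$\bp(Z)$ along each $Z$.
Put
$$ I_\bp(M)=\{\omega\in W_\bp:\ d\omega\in W_\bp\},\qquad
\cB_\bp=\{\omega\in I_\bp(M)^T:\ c_v\omega=0\text{ for all }v\}. $$
Forms on $M$ have vertical degree zero.
An invariant vector field on $M$ lifts to $\tM$, and its flow preserves the
bundles $\partial_Z\to Z$.
So $W_\bp$ and $I_\bp(M)$ are stable under multiplication by $\Omega(M)$, and
under contractions and Lie derivatives by invariant vector fields.
In particular $d$ may be replaced by $d_H$ in the definition of $I_\bp(M)$,
and $\cB\subset\cB_\bp$.

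\begin{statement}{Lemma 1 (Lifting allowable forms)}
A form $\eta$ on $Y$ is allowable if and only if $e^B\eta\in W_\bp$.
Hence $e^B$ is an isomorphism of complexes from $I\Omega_\bp(Y,H_Y)$ to
$\cB_\bp$.
\end{statement}

\begin{proof}
Let $u$ be a vertical vector of $\partial_Z$.
By \eqref{adapted}, $u=u_0+V_w$ with $w\in\ft_Z$, $u_0$ vertical and
$A(u_0)=0$.
The forms $\xi_a$ come from $M$, so $\iota_u\xi_a=0$ and $\iota_w\xi_a=0$
on $\partial_Z$.
Therefore $\iota_uB=\xi_w$, and on forms killed by all the $\iota_v$,
$$ e^{-B}\iota_u\,e^B=\iota_{u_0}+\xi_w\wedge. $$
These operators preserve the space of such forms.
As $u_0$ and $w$ vary, they span the same space as the operators in the
definition of allowability.
This proves the first assertion, and the second follows from \eqref{eB}.
\end{proof}

The next lemma is standard when $P$ is a point.
We write $C^\infty(P,\,\cdot\,)$ for smooth families of forms.

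\begin{statement}{Lemma 2 (Poincar\'e lemma with parameters)}
For any ball $P$, the inclusion of $C^\infty(P,\Omega(M))$ in
$C^\infty(P,I_\bp(M))$ is a quasi-isomorphism for the de Rham differential
of $M$.
\end{statement}

\begin{proof}
We use induction on $\dim M$, for all tori at once.
Both sides are the sections of bounded complexes of fine sheaves on $M$, and
they agree on the regular stratum.
So it suffices to treat a neighbourhood $U\times N$ as above.
The homotopy $(y,r,s)\mapsto(ty,tr,s)$ of $U\times[0,1)\times\tS$ preserves
each boundary hypersurface and takes its vertical vectors to vertical
vectors.
Its homotopy operator therefore preserves $I_\bp$, and retracts it to the
subcomplex of forms pulled back from $\tS$.
This subcomplex is the truncation $\tau_{\le\bp(Z)}I_\bp(\Sigma)$.
By induction, its smooth families have cohomology
$C^\infty(P)\otimes\Hc^{\le\bp(Z)}(\Sigma)$.
This is $C^\infty(P)$ in degree zero, because $0\le\bp(Z)<\dim\Sigma$.
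The same answer holds for $\Omega(U\times N)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
At a point $x$, the vectors $(-V_a,\xi_a)$ of $T_xM\oplus T_x^*M$ are
independent and span an isotropic subspace.
Choosing a dual isotropic family $e^a$, we can write
$$ \textstyle\bigwedge T_x^*M=\bigwedge(e^1,\dots,e^n)\otimes\bigcap_a\ker c_a,
\qquad c_a=\partial/\partial e^a. $$
So $\delta=\phi^ac_a$ is a Koszul differential, exact in positive degree in
$\phi$.
Exactness passes from fibres to sections, and by averaging to invariant
sections.
Suppose that $(d_H+\delta)\omega$ is independent of $\phi$.
If $\omega$ has positive degree in $\phi$, its leading part is
$\delta$-closed, hence equals some $\delta\zeta$.
Subtracting $(d_H+\delta)\zeta$ lowers the degree.
When the degree reaches zero we have $\delta\omega=0$, so $\omega\in\cB$.
Applied to cocycles, and to primitives of elements of $\cB$, this proves the
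first isomorphism.

By Lemma~1, it remains to show that $\cB_\bp/\cB$ is acyclic.
We first do this over a small tube $T\times_K\cV$ around the orbit of a point
$x\in Z$.
Let $v_1,\dots,v_k$ span $\ft_Z$, the Lie algebra of $K$.
For an invariant $2$-form $b$ on the tube, conjugation by $e^b$ preserves
$\Omega$ and $I_\bp$, and replaces the flux by the nondegenerate flux
\begin{equation}\label{gauge}
(H+db,\ \xi_v-\iota_vb).
\end{equation}
We use this freedom twice.
Since $\iota_u\iota_v\iota_wH=-L_u(\iota_v\xi_w)=0$, the form $H$ vanishes on
the orbit.
It thus has an invariant primitive on the tube, and we may assume $H=0$.
Now the $\xi_a$ are closed.
The functions $\iota_a\xi_{a'}$ are constant, and they vanish if $a\le k$ or
$a'\le k$, as one sees at $x$.
For $a>k$, let $\theta^a$ be the closed invariant $1$-forms dual to the $V_a$
that are pulled back from the orbit.
The form
$$ b=\sum_{a>k}\theta^a\wedge\xi_a
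+\tfrac12\sum_{a,a'>k}(\iota_a\xi_{a'})\,\theta^a\wedge\theta^{a'} $$
is closed, with $\iota_ab=\xi_a$ for $a>k$ and $\iota_ab=0$ for $a\le k$.
So we may also assume that $\xi_a=0$ for $a>k$.

For $j\le k$, the closed form $\xi_j$ vanishes on orbits, so $\xi_j=d\mu_j$
with $\mu_j$ invariant.
By nondegeneracy the $d\mu_j$ are independent at $x$.
After shrinking, the equivariant inverse function theorem gives
$\cV=P\times\cV'$.
Here $P$ is a ball with coordinates $\mu_1,\dots,\mu_k$, and $K$ acts only on
$\cV'$.

The conditions $c_a\omega=0$ for $a>k$ now read $\iota_a\omega=0$.
Restriction to the slice identifies the $T$-invariant forms satisfying them
with the $K$-invariant forms on $\cV$, or on its blow-up.
It respects $d$, the $c_j$ with $j\le k$, and vertical degrees.
Since $\{c_j,\iota_{\partial/\partial\mu_l}\}=\delta_{jl}$, the map
$\alpha\mapsto c_1\cdots c_k\alpha$ gives bijections
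$$ C^\infty(P,\Omega(\cV'))^K\longrightarrow\cB,\qquad
C^\infty(P,I_\bp(\cV'))^K\longrightarrow\cB_\bp. $$
Their inverse is, up to sign, contraction with all the
$\partial/\partial\mu_l$.
Write $d'$ for the de Rham differential of $\cV'$.
From $d\mu_j\wedge=c_j+\iota_j$ and $c_1\cdots c_kc_j=0$ we get
$$ d\,c_1\cdots c_k\,\alpha=(-1)^kc_1\cdots c_k
\Big(d'+\sum_{j\le k}\iota_j\frac{\partial}{\partial\mu_j}\Big)\alpha. $$
By Lemma~2 and averaging over $K$, the quotient of the two spaces of families
is acyclic for $d'$.
The other term lowers the degree of forms.
Hence the component of highest degree of a cocycle is $d'$-closed, and can be
removed by subtracting a coboundary.
Repeating this, we find that $\cB_\bp/\cB$ is acyclic over the tube.

Finally, $\cB$ and $\cB_\bp$ are the sections of sheaves of modules over the
invariant smooth functions.
So the mapping cone of the inclusion is an exact $\ZZ_2$-graded complex of
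fine sheaves on $Y$.
Its sheaves of even and odd cocycles $\mathcal K^\pm$ satisfy
$\Hc^j(Y,\mathcal K^\pm)\cong\Hc^{j+1}(Y,\mathcal K^\mp)$ for $j\ge1$.
These groups vanish because $Y$ has finite dimension.
The complex of global sections is therefore exact.
\end{proof}

For a correspondence, the chain maps of Theorem~2 commute with $\hT$.
Each isotypic subcomplex is a direct summand, by averaging, so the theorem
also holds for every character of $\hT$ separately.

\begin{proof}[Proof of Theorem 1]
Let $\widehat\cB$ be the analogue of $\cB$ for $\hT$, and put
$$ S=c_1\cdots c_n,\qquad\widehat S=\hat c^{\,1}\cdots\hat c^{\,n}. $$
For $n=1$, $S$ is the Hori map of \cite{MW}.
By \eqref{cl} and \eqref{pair}, $S$ maps $\widehat\cB^{\,T}$ bijectively to
$\cB^{\hT}$, its inverse is $\pm\widehat S$, and $d_HS=(-1)^nSd_H$.
Theorem~2, applied to both tori, gives the three isomorphisms.
Explicitly, T-duality is
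$$ [e^{-\widehat B}\alpha]\longmapsto[e^{-B}S\alpha],\qquad
\alpha\in\widehat\cB^{\,T},\quad d_H\alpha=0. $$
If $M=\hX$, then $\widehat B=0$ and $\widehat\cB^{\,T}=\Omega(X)^T$.
This complex computes $\Hc^\bullet(X,H)$, as one sees by filtering by degree.

Now let $M$ be closed and oriented.
The projection $\pm S\widehat S$ makes $\cB^{\hT}$ a direct summand of the
complex $\Omega(M)^{T\times\hT}$, whose cohomology is the finite-dimensional
space $\Hc^\bullet(M,H)$.

We check that the pairing on $Y$ descends to cohomology.
By Stokes' theorem, it suffices that $\sigma(\eta)\wedge\eta'$ have no
component of degree $\dim Y-1$ on $\partial_Z$, when $\eta$ and $\eta'$ are
allowable for $\bp$ and $\bp'$.
Take a coframe of $\partial_Z/T$ consisting of $\codim Z-1-k$ covectors along
the fibre, the $k=\dim\ft_Z$ residues, and further covectors from $Z/T$.
Give a monomial the weight equal to the number of fibre covectors it
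contains, plus the number of residues it omits.
A form is allowable exactly when all its monomials have weight at most
$\bp(Z)$.
The weights of two complementary monomials add up to $\codim Z-1$, which
exceeds $\bp(Z)+\bp'(Z)$.
So the component vanishes.

Let $(\omega,\omega')$ be the part of top degree of
$\sigma(\omega)\wedge\omega'$ on $M$.
This pairing is preserved by $e^B$, and contractions and multiplications by
$1$-forms are self-adjoint for it.
Take cocycles $\alpha,\alpha'\in\widehat\cB^{\,T}$ and put
$\eta=e^{-B}S\alpha$, $\eta'=e^{-B}S\alpha'$.
Up to a nonzero constant, $\int_Y\sigma(\eta)\wedge\eta'$ is the integral
over $M$ of
$$ (\eta,A^1\cdots A^n\eta')=\pm(\alpha,SA^1\cdots A^nS\alpha')
=\pm(\alpha,S\alpha'). $$
Here we used $\{c_a,A^b\}=-\delta_a^b$ and $c_aS=0$.
Since $\alpha=\pm\widehat SS\alpha$, the same computation on $X$ gives
$\pm(S\alpha,\alpha')=\pm(\alpha,S\alpha')$.
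The two pairings therefore agree up to a constant.

If $[S\alpha]\ne0$ in $\Hc(\cB^{\hT})$, it is also nonzero in $\Hc(M,H)$.
Poincar\'e duality on $M$ gives an invariant $d_H$-cocycle $\gamma$ with
$\int_M(S\alpha,\gamma)\ne0$.
Then $\alpha'=\widehat SS\gamma$ is a cocycle of $\widehat\cB^{\,T}$ with
$S\alpha'=\pm S\gamma$, so $\int_M(\alpha,S\alpha')\ne0$.
This proves nondegeneracy.
\end{proof}

We return to circle actions.
The singular strata are now the components of the fixed point set, and each
has a single residue $\xi$.
A component of codimension two gives a boundary component of $Y$.
There $\bp=0$, and allowability is the boundary condition $\xi\wedge\eta=0$.
On the other components, the residue can be left out of the definition.

\begin{statement}{Theorem 3 (Circle actions)}
Let $T$ be a circle, with a nondegenerate equivariant flux.
Choose any collection of fixed components with $\bp(Z)\le\codim(Z/T)-2$.
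On these, replace allowability by the classical condition that the vertical
degree be at most $\bp(Z)$.
The resulting complex has the same cohomology as $I\Omega_\bp(Y,H_Y)$.

In particular, let $Y=\hX/T$ have no boundary, and let $\bp$ be any
Goresky--MacPherson perversity.
Then $\Hc^{\bullet+1}(X,H)$ is the $d_{H_Y}$-cohomology of the
$\hT$-invariant forms $\eta$ on $Y$ such that $\eta$ and $d_{H_Y}\eta$ have
vertical degree at most $\bp$.
\end{statement}

\begin{proof}
Let $\bp^+$ equal $\bp+1$ on the chosen components and $\bp$ on the others.
It is again a perversity.
A nonzero product of the operators defining allowability contains the residue
at most once.
So the new condition is weaker than $\bp$-allowability and stronger than
$\bp^+$-allowability.
If $\cB'$ denotes the image of the new complex under $e^B$, we have
$$ \cB_\bp\subset\cB'\subset\cB_{\bp^+}. $$
The composite inclusion is a quasi-isomorphism by Theorem~2.
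Hence $\Hc(\cB_\bp)\to\Hc(\cB')$ is injective.

Let $\omega\in\cB'$ be a cocycle, and let $Z$ be a chosen component.
On the sphere bundle $\partial_Z$, the part of $\omega$ of vertical degree
$\bp(Z)+1$ is closed along the fibres.
Since $0<\bp(Z)+1<\dim\Sigma$, it has a fibrewise primitive, which is smooth
over $Z$ by Hodge theory.
Extend these primitives to forms supported near the chosen components, and
average over $T$.
This gives an invariant $\zeta_0\in W_\bp$ with $\omega-d_H\zeta_0\in W_\bp$.

Write $c=\xi\wedge-\,\iota_V$.
Using an invariant metric on $M$, put
$$ e=\iota_R+\theta\wedge,\qquad
R=\frac{\xi^\sharp}{|\xi|^2+|V|^2},\qquad
\theta=\frac{-V^\flat}{|\xi|^2+|V|^2}. $$
Then $\{c,e\}=1$, so $ce\,\omega=\omega$.
The operators $c$, $e$ and $\{d_H,e\}=L_R+(d\theta+\iota_RH)\wedge$ preserve
$W_\bp$.
Thus $\zeta=ce\,\zeta_0$ lies in $W_\bp$ and is killed by $c$, and
$$ \omega-d_H\zeta=ce\,(\omega-d_H\zeta_0)+c\,\{d_H,e\}\zeta_0\in W_\bp. $$
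It follows that $\omega-d_H\zeta\in\cB_\bp$ and that $\zeta\in\cB'$.
This proves surjectivity.
The last assertion follows from Theorem~1 on taking invariant subcomplexes.
\end{proof}

The singularity of the flux is essential in this result.

\begin{statement}{Proposition 2 (Failure for nonsingular fluxes)}
Let $T$ be a circle acting on a closed manifold $X$ with $\chi(X)\ne0$, and
let $Y=\hX/T$.
For no perversity is $\Hc^\bullet(X,H)$ isomorphic, with or without a shift of
parity, to the ordinary intersection cohomology of $Y$, or to its twist by a
closed $3$-form of vertical degree zero.
\end{statement}

\begin{proof}
The dual circle has no fixed point on $Y$.
Otherwise its generator $\widehat V$ would be a multiple of $V$ at some point
of $\hX$, whereas $\xi(\widehat V)=1$ and $\xi(V)=0$.
The orbit type strata of $Y$ are preserved by $\hT$, so each has compactly
supported Euler characteristic zero.
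The Euler characteristic of intersection cohomology is a linear combination
of these numbers, with the Euler characteristics of the stalks as
coefficients.
It is therefore zero.
Twisting by a form of vertical degree zero does not change it, by the
spectral sequence of the filtration by degree.
For the same reason $\Hc^\bullet(X,H)$ has Euler characteristic $\chi(X)$.
\end{proof}

We now compute the non-invariant part of the cohomology of $Y=\hX/T$, for a
torus of any rank.
The characters of $\hT$ are the elements $\lambda\in\Lambda$.
A subscript $\lambda$ denotes the cohomology of the complex-valued forms with
$\widehat L^a\eta=2\pi i\lambda^a\eta$.
The functions of this weight on $\hX$ are the sections of an equivariant line
bundle $\cL_\lambda$ on $X$, with connection $\nabla=d-2\pi i\,\xi_\lambda$.
This connection is flat on the zero set $X^\lambda$ of $V_\lambda$ in $X$.

\begin{statement}{Theorem 4 (Winding sectors)}
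In the setting of Proposition~1, for every $\lambda$ and $\bp$,
$$ \IH_\bp^{\bullet+n}(Y,H_Y)_\lambda\cong\Hc_T^{\bullet+n}(\hX,H,\xi)_\lambda
\cong\Hc^\bullet\big(\Omega(X^\lambda;\cL_\lambda)^T,\ \nabla+H\wedge\big). $$
\end{statement}

\begin{proof}
By Theorem~2, the first two groups are the cohomology of the weight $\lambda$
part of $\cB$.
By \eqref{pair}, $S$ maps $\Omega(X;\cL_\lambda)^T$ bijectively onto this
part.
As $Sc_\lambda=0$, we have $d_HS=(-1)^nSD_\lambda$, where
\begin{equation}\label{Dl}
D_\lambda=d_H-2\pi i\,c_\lambda=\nabla+H\wedge+\,2\pi i\,\iota_\lambda.
\end{equation}
For free circle actions, this is the differential of Han and Mathai
\cite{HM}.
We localize it by the method of Witten \cite{Wit}.

On an invariant open set disjoint from $X^\lambda$, choose an invariant
$1$-form $\theta$ with $\iota_\lambda\theta=1$.
The operator $\{D_\lambda,\theta\wedge\}=2\pi i+d\theta\wedge$ is invertible
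and commutes with $D_\lambda$, so the complex is acyclic there.

On an invariant tubular neighbourhood of $X^\lambda$, let $R$ be the Euler
field and $F_t$ the dilations, lifted horizontally to $\hX$.
Put
$$ \kappa=\int_0^1F_t^*\iota_R\,\frac{dt}{t},\qquad b=-\kappa H. $$
The formula $\{d,\kappa\}=1-F_0^*$ gives $H+db=F_0^*H$.
As $\iota_R\xi_\lambda=0$, it also gives
$\xi_\lambda-\iota_\lambda b=F_0^*\xi_\lambda$.
After the transformation \eqref{gauge}, $\kappa$ therefore anticommutes with
every term of $d_H-2\pi i\,c_\lambda$ except $d$, and
$\{D_\lambda,\kappa\}=1-F_0^*$.
So restriction from the neighbourhood to $X^\lambda$ is a quasi-isomorphism.
The Mayer--Vietoris sequence completes the proof.
\end{proof}

For a circle, and the bundle constructed in Proposition~1, $\cL_\lambda$ has
trivial holonomy and trivial action over $X^T$.
Every nonzero mode then contributes a copy of
$\Hc^{\bullet+1}(X^T,H)\otimes\CC$.
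So the restriction to $\hT$-invariant forms cannot be dropped from Theorem~1.
The same applies to Theorem~1 of \cite{MW} with the polynomial Cartan
complex, where this restriction is implicit in the proof by Hori maps.
The localization recalls the unwinding of strings at Kaluza-Klein monopoles
discussed in \cite{GHM}.

For an example, take $X=S^{2m}\subset\CC^m\oplus\RR$ with $H=0$ and the
scalar circle action on $\CC^m$.
Then $Y$ is the product of the suspension of $\CC P^{m-1}$ with $\hT$.
Its flux is $F\wedge d\hat\theta$, where $F$ is the curvature of the Hopf
bundle, and the residue along both singular circles is $d\hat\theta$.
Let $r\in[0,\pi]$ be the suspension coordinate.
Up to constants, T-duality sends $1$ and the volume form of $X$ to
$$ d\hat\theta\qquad\text{and}\qquad(\sin r)^{2m-1}dr\wedge F^{m-1}. $$
These two odd forms are a basis of $\IH_\bp(Y,H_Y)^{\hT}$ for every $\bp$.
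When $m=2$, the fixed points are two Kaluza-Klein monopoles and $Y$ is
homeomorphic to $S^3\times S^1$.
Its ordinary intersection cohomology has dimension four, with two classes of
each parity.

\bigskip

\noindent{\bf Appendix}

\medskip

\noindent
Cheeger \cite{Ch} related intersection cohomology to the $L^2$ cohomology of
conical metrics.
We prove an analogue for the T-dual metric, which is not conical because the
dual fibres expand near the singular set.

Let $X$ be closed and as in Proposition~1.
Assume that $\iota_v\xi_w=0$ for all $v$ and $w$, which is automatic for a
circle.
On the open set $X_0$ where the action is locally free, an invariant metric
on $X$ has the form
$$ g=\bar g+G_{ab}\,A_g^aA_g^b, $$
where $\bar g$ is a metric on $X_0/T$ and $A_g$ is a connection.
Put $B_g=A_g^a\wedge\xi_a$.
On the regular part $Y_0$ of $Y$, the Buscher rules give the metric and flux
$$ \hat g=\bar g+G^{ab}\,\xi_a\xi_b,\qquad H_g=H+dB_g. $$
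Let $\mathcal H_\lambda$ be the space of square-integrable complex forms of
weight $\lambda$ on $Y_0$ that are killed by $d_{H_g}$ and by its formal
adjoint.
No boundary condition is imposed.

\begin{statement}{Theorem 5 (Normalizable fields)}
For all $\lambda$ and $\bp$, there is an isomorphism
$\mathcal H^\bullet_\lambda\cong\IH^\bullet_\bp(Y,H_Y)_\lambda$.
In particular,
$\mathcal H_0^{\bullet+n}\cong\Hc^\bullet(X,H)\otimes\CC$.
\end{statement}

\begin{proof}
By \eqref{eB} and \eqref{Dl}, the map $\Phi=e^{-B_g}S$ is a bijection from
$\Omega(X_0;\cL_\lambda)^T$ to the forms of weight $\lambda$ on $Y_0$, and it
takes $D_\lambda$ to $(-1)^nd_{H_g}$.
We claim that it is unitary up to a constant, as in the free case \cite{BEM}.
At a given point, rotate the basis of $\ft$ so that $G$ is diagonal, with
entries $\rho_a^2$.
Then $\Phi$ is the product of the operators $e^{-A_g^a\wedge\xi_a}c_a$,
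with no sum over $a$.
If $\alpha_0$ and $\alpha_1$ involve neither $A_g^a$ nor $\xi_a$, the $a$-th
factor acts by
$$ \alpha_0+A_g^a\wedge\alpha_1\longmapsto\xi_a\wedge\alpha_0-\alpha_1. $$
Since $|A_g^a|=\rho_a^{-1}$ and $|\xi_a|=\rho_a$, it multiplies norms by
$\rho_a$.
So $|\Phi\alpha|^2=\det G\,|\alpha|^2$.
The fibre volumes of $g$ and $\hat g$ are proportional to $(\det G)^{1/2}$
and $(\det G)^{-1/2}$, which proves the claim.
Thus $\mathcal H_\lambda$ is identified with the invariant square-integrable
solutions of $D_\lambda\alpha=D_\lambda^*\alpha=0$ on $X_0$.

The complement of $X_0$ is a finite union of closed submanifolds of
codimension at least two.
Products of logarithmic cutoffs give functions $f_j\in C_c^\infty(X_0)$ with
$0\le f_j\le1$, $f_j\to1$ on $X_0$ and $\|df_j\|_{L^2}\to0$.
Testing the two equations against $f_j\psi$, with $\psi$ smooth on $X$, shows
that they hold weakly on all of $X$.
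The operator $D_\lambda+D_\lambda^*$ is elliptic on the closed manifold $X$
and commutes with $T$, and $D_\lambda^2=0$ on invariant sections.
By elliptic regularity and the Hodge decomposition, the solutions are smooth
and represent the cohomology of $(\Omega(X;\cL_\lambda)^T,D_\lambda)$
uniquely.
The first step in the proof of Theorem~4 identifies this cohomology with
$\IH_\bp^{\bullet+n}(Y,H_Y)_\lambda$.
\end{proof}

\end{document}
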